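# Fano fibre bundles with arbitrary fibre and base: ampleness, Ricci lower bounds and solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Spiro characterized the Fano manifolds among homogeneous toric bundles over flag manifolds. We prove a necessary and sufficient criterion for every projective base, every projective fibre and every connected reductive structure group. Over a flag manifold we also treat all homogeneous bundles, including those on which the unipotent radical acts nontrivially. There the Podestà–Spiro condition is no longer necessary, and we find its replacement. For torus structure groups we give an exact formula for the stability threshold, and hence for the greatest Ricci lower bound, in terms of the fibre and the base. We also give a criterion for Kähler–Einstein metrics and weighted solitons.

## 1. Introduction

### 1.1. Known results

Let $M=G\times^PF$, where $F$ is a toric manifold and the parabolic subgroup $P$ acts through the torus of $F$. Podestà and Spiro [PS1, Theorem 1.1] proved that $M$ is Fano if and only if $F$ is Fano and the image of its canonical polytope, translated by $c_1(G/P)$, lies in the open positive chamber. They then showed that these Fano manifolds carry Kähler–Ricci solitons [PS2]. The strongest related results that I know are the following.

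* For the same bundles, Yao [Ya] gave an ampleness criterion and computed the greatest Ricci lower bound.
* When the total space is spherical, the Fano condition is understood combinatorially [Br, Pa, GH].
* Apostolov, Jubert and Lahdili [AJL] allow any Fano fibre with a torus action. Their Lemma 5.11 is a sufficient condition for the total space to be Fano. It assumes that the base is a product of Kähler–Einstein manifolds and that the curvature of the torus bundle is a combination of their Kähler forms. They also construct solitons from weighted solitons on the fibre.
* Over a general base there are criteria for special fibres. For $\mathbb P^1$-bundles see, for example, [Ca, Lemma 2.10]. For a vector bundle, Laytimi and Nahm [LN] relate ampleness on its flag bundles to ampleness of its Schur powers, and show that this descends in the dominance order.
* The stability threshold is known for products [Zh1], and for split $\mathbb P^1$-bundles twisted by a multiple of the canonical class [ZZ]. Delcroix and Jubert [DJ] estimate the greatest Ricci lower bound of semisimple principal fibrations in terms of the base and the weighted fibre.

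To my knowledge, Theorems A–D below are new in the stated generality. Each of Theorems A and B contains [PS1, Theorem 1.1].

### 1.2. Notation

We work over $\mathbb C$. Bases $Y$ and fibres $F$ are normal projective varieties. *Fano* means that $-K$ is $\mathbb Q$-Cartier and ample. Line bundles are written additively, and obvious pull-backs are omitted.

Let $G$ be a connected reductive group with maximal torus $T$, character lattice $\Lambda$ and simple roots $\Pi$. Let $B\supset T$ be the Borel subgroup of the **negative** roots. For dominant $\lambda\in\Lambda_{\mathbb Q}$, let $P_\lambda\supset B$ be the parabolic subgroup whose Levi roots are the roots orthogonal to $\lambda$.

Let $L$ be a linearized $\mathbb Q$-line bundle on $F$. For $x\in F^T$, let $\lambda_x$ be the weight of $T$ on $L_x$. Put
$$\Delta(F,L)=\operatorname{conv}\{\lambda_x:x\in F^T\},\qquad \Delta_F=\Delta(F,-K_F).$$
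If $F$ is smooth and $L=-K_F$, then $\lambda_x$ is the sum of the weights of $T_xF$. So, up to normalization, $\Delta_F$ is the canonical polytope of [PS1].

Let $E\to Y$ be a principal $G$-bundle. On $M=E\times^GF$, the bundle $L$ induces a bundle $L_M$. On $E/B$ we have the bundles $\mathcal L_\lambda=E\times^B\mathbb C_\lambda$, extended linearly to $\lambda\in\Lambda_{\mathbb R}$. For dominant rational $\lambda$, the bundle $\mathcal L_\lambda$ descends to $E/P_\lambda$, where it is ample over $Y$.

### 1.3. The Fano criteria

**Theorem A.** *Let $G$ be connected reductive, $E\to Y$ any principal $G$-bundle, $F$ any $G$-variety, and $M=E\times^GF$.*

1. *Let $L$ be a $G$-linearized $\mathbb Q$-line bundle on $F$ and $H$ a $\mathbb Q$-line bundle on $Y$. Then $L_M+H$ is ample if and only if $L$ is ample and $\mathcal L_\lambda+H$ is ample on $E/P_\lambda$ for every dominant vertex $\lambda$ of $\Delta(F,L)$.*
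2. *Suppose $K_Y$ and $K_F$ are $\mathbb Q$-Cartier. Then $M$ is Fano if and only if $F$ is Fano and $-K_Y+\mathcal L_\lambda$ is ample on $E/P_\lambda$ for every dominant vertex $\lambda$ of $\Delta_F$.*

If $G$ is a torus, then $E/P_\lambda=Y$. The condition then says that $-K_Y+\mathcal L_\lambda$ is ample for all $\lambda\in\Delta_F$. Taking in addition $Y$ a flag manifold and $F$ toric gives the theorem of Podestà and Spiro.

For nonreductive structure groups, no criterion of this form holds over a general base (Example 6.2). For homogeneous bundles there is nevertheless a complete answer.

Let $P\supset B$ be parabolic. Let $\Pi_P$ be the set of simple roots outside its Levi subgroup, and let $\kappa$ be the sum of the weights of $\mathfrak g/\mathfrak p$. Write $u_{\pm\alpha}(t)$ for the root subgroups $U_{\pm\alpha}$. For a $P$-variety $F$, a point $x\in F^T$ and $\alpha\in\Pi_P$, put
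$$x^\alpha=\lim_{t\to\infty}u_{-\alpha}(t)\,x\ \in F^T .$$

**Theorem B.** *Let $P$ act on $F$ in any way, and let $X=G\times^PF$.*

1. *For a $P$-linearized $\mathbb Q$-line bundle $L$ on $F$, the induced bundle $L_X$ is ample if and only if $L$ is ample and $\langle\lambda_x+\lambda_{x^\alpha},\alpha^\vee\rangle>0$ for all $x\in F^T$ and $\alpha\in\Pi_P$.*
2. *Suppose $K_F$ is $\mathbb Q$-Cartier. Then $X$ is Fano if and only if $F$ is Fano and the weights of $-K_F$ satisfy*
$$\Big\langle\kappa+\tfrac12(\lambda_x+\lambda_{x^\alpha}),\ \alpha^\vee\Big\rangle>0\qquad\text{for all }x\in F^T,\ \alpha\in\Pi_P .$$

Only finitely many distinct inequalities occur. Every normal projective $G$-variety with an equivariant morphism to $G/P$ has the form $G\times^PF$, so all of them are covered.

If the unipotent radical of $P$ acts trivially, then $x^\alpha=x$ and we obtain the Podestà–Spiro inequalities. In general those inequalities are not necessary, even for a toric fibre (Example 6.3).

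### 1.4. The quantitative criterion

In this subsection and in §§4–5, $G=T$ is a torus, $Y$ and $F$ are smooth of positive dimension, and $M=E\times^TF$ is Fano. The torus acts on $M$ along the fibres. Put $n=\dim Y$, $\Delta=\Delta_F$ and
$$H_\lambda=-K_Y+\mathcal L_\lambda,\qquad p(\lambda)=(H_\lambda)^n .$$
By Theorem A, $H_\lambda$ is ample for $\lambda\in\Delta$, so $p>0$ on $\Delta$. Fix a smooth function $g>0$ on $\Delta$.

For a finite-dimensional space $V$ of sections and a valuation $v$, let $\Sigma(V;v)$ be the maximum of $\sum_i v(s_i)$ over all bases $(s_i)$ of $V$. Any basis compatible with the filtration defined by $v$ attains it.

Let $X$ be a Fano manifold with a $T$-action, and write $H^0(X,-mK_X)=\bigoplus_\lambda R_{m,\lambda}$ for the weight decomposition. For a $T$-invariant divisorial valuation $v$ with log discrepancy $A_X(v)$, set
$$S_{g,m}(v)=\frac{\sum_\lambda g(\lambda/m)\,\Sigma(R_{m,\lambda};v)}{m\sum_\lambda g(\lambda/m)\dim R_{m,\lambda}},\qquad S_g=\lim_{m\to\infty} S_{g,m},\qquad \delta_g(X)=\inf_v\frac{A_X(v)}{S_g(v)} .$$
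This is the weighted threshold of [RTZ]. For $g=1$ it is the usual stability threshold $\delta(X)$ [BJ, Go]. By [BBJ, CRZ],
$$R(X):=\sup\{t:\ \operatorname{Ric}\omega>t\omega\text{ for some Kähler }\omega\in2\pi c_1(X)\}=\min\{1,\delta(X)\}.$$

Let $\mathrm{DH}$ be the Duistermaat–Heckman measure of $(F,-K_F)$, that is, the limiting distribution of the rescaled weights $\lambda/m$. Let $\nu$ be the probability measure on $\Delta$ proportional to $gp\,\mathrm{DH}$. For a prime divisor $D$ over $Y$, put
$$S_\nu(\operatorname{ord}_D)=\int_\Delta\frac1{p(\lambda)}\int_0^\infty\operatorname{vol}(H_\lambda-tD)\,dt\;d\nu(\lambda),\qquad
\delta(Y;\nu)=\inf_D\frac{A_Y(\operatorname{ord}_D)}{S_\nu(\operatorname{ord}_D)} .$$
This is a continuous version of the coupled threshold of [RTZ, Fu]. All the functions $A$ and $S$ are homogeneous of degree one, and they vanish on the trivial valuation.

**Theorem C.** *We have*
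$$\delta_g(M)=\min\{\delta_{gp}(F),\ \delta(Y;\nu)\}.$$
*In particular, taking $g=1$, we get $R(M)=\min\{1,\delta_p(F),\delta(Y;\nu)\}$.*

A *$g$-soliton* is a Kähler form $\omega\in2\pi c_1$, invariant under the compact torus, such that $\operatorname{Ric}\omega-\omega=i\partial\bar\partial\log g(\mu_\omega)$. Here $\mu_\omega$ is the moment map with value $\lambda_x$ at each fixed point $x$. The weight $g=1$ gives Kähler–Einstein metrics, and $g=e^{\langle\cdot,\xi\rangle}$ gives Kähler–Ricci solitons.

Extending the structure group does not change $M$. So the assumption on $T$ in the next theorem is no restriction.

**Theorem D.** *Let $T$ be a maximal torus of $\operatorname{Aut}F$, and let $T_Y$ be a maximal torus of $\operatorname{Aut}Y$. Then $M$ admits a $g$-soliton if and only if both of the following hold.*

(a) *$F$ admits a $gp$-soliton.*

(b) *$A_Y(w)\ge S_\nu(w)$ for every $T_Y$-invariant divisorial valuation $w$ on $Y$, with strict inequality whenever $w$ is nontrivial on $\mathbb C(Y)^{T_Y}$.*

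## 2. Proof of Theorem A

We use two elementary facts.

**(N)** Let $\pi:Z\to Y$ be a morphism of projective varieties. If $D$ is nef and $\pi$-ample and $Q$ is ample on $Y$, then $D+\varepsilon Q$ is ample for all $\varepsilon>0$. Indeed, it is a convex combination of $D$ and the ample class $D+kQ$, for $k\gg0$.

**(W)** If $L$ is very ample, then $\Delta(F,L)$ is the convex hull of the weights of $H^0(F,L)$. Indeed, evaluation at $x$ shows that each $\lambda_x$ is a weight. Conversely, let $\mu$ be a vertex of the hull of the weights, and choose a general one-parameter subgroup exposing it. The limit of a general point of $F$ under this subgroup is a fixed point $x$ with $\lambda_x=\mu$.

**Lemma 2.1.** *Let $Z\to Z'$ be a smooth $\mathbb P^1$-fibration of projective varieties, with relative tangent bundle $\Theta$. Let $D$ be a nef real class of degree $d>0$ on the fibres. Then $D-t\Theta$ is nef for $0\le t\le d/2$.*

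*Proof.* Every curve of $Z$ lies in the image of a ruled surface $C\times_{Z'}Z$, with $C$ a smooth projective curve. On this surface, $\Theta$ and the fibre class $f$ form a numerical basis, with $\Theta^2=f^2=0$ and $\Theta\cdot f=2$.

Write $D\equiv\frac d2\Theta+bf$. Then $2db=D^2\ge0$, so $D-\frac d2\Theta\equiv bf$ is nef on the surface. Hence $D-\frac d2\Theta$ is nef on $Z$. The other values of $t$ follow by convexity. ∎

The next lemma is an analogue, for all reductive groups, of the dominance theorem of [LN].

**Lemma 2.2.** *Let $\Delta\subset\Lambda_{\mathbb R}$ be a polytope invariant under the Weyl group. Suppose $\mathcal L_\lambda+H$ is nef on $E/B$ for each dominant vertex $\lambda$. Then $\mathcal L_\mu+H$ is nef for every dominant $\mu\in\Delta$.*

*Proof.* The set $N=\{\gamma\in\Lambda_{\mathbb R}:\mathcal L_\gamma+H\text{ is nef}\}$ is closed and convex. Write $\mu=\sum c_iw_i\lambda_i$ as a convex combination of Weyl translates of dominant vertices $\lambda_i$. Each $\lambda_i-w_i\lambda_i$ is a nonnegative combination of simple roots. So $\sum c_i\lambda_i$ belongs to the closed set
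$$N_\mu=N\cap\Big(\mu+\sum_{\alpha\in\Pi}\mathbb R_{\ge0}\,\alpha\Big).$$
Choose $\gamma=\mu+\sum b_\alpha\alpha\in N_\mu$ with $\sum b_\alpha$ minimal.

Suppose $\gamma\ne\mu$. For a Weyl-invariant inner product,
$$0<|\gamma-\mu|^2=\sum b_\alpha(\gamma-\mu,\alpha).$$
Hence some $\alpha$ has $b_\alpha>0$ and $\langle\gamma,\alpha^\vee\rangle>\langle\mu,\alpha^\vee\rangle\ge0$.

Let $P^\alpha\supset B$ be the minimal parabolic subgroup attached to $\alpha$. The $\mathbb P^1$-fibration $E/B\to E/P^\alpha$ has relative tangent bundle $\mathcal L_\alpha$, and $\mathcal L_\gamma$ has degree $\langle\gamma,\alpha^\vee\rangle$ on its fibres. By Lemma 2.1, $\gamma-t\alpha\in N_\mu$ for small $t>0$. This contradicts minimality, so $\mu=\gamma\in N$. ∎

*Proof of Theorem A.* Both conditions in (1) imply that $L$ is ample. After scaling $L$ and $H$, we may assume that $L$ is a very ample linearized line bundle. Put $V=H^0(F,L)$ and $\Delta=\Delta(F,L)$. This polytope is invariant under the Weyl group.

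*Necessity.* Let $\lambda=\lambda_x$ be a dominant vertex. The point $x$ is a line $\mathbb Cf\subset V^*$ of weight $-\lambda$.

For a positive root $\alpha$ we have $\lambda+\alpha\notin\Delta$. Otherwise $\Delta$ would also contain
$$s_\alpha(\lambda+\alpha)=\lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha,$$
and $\lambda$ would be interior to a segment in $\Delta$.

By (W), all negative root vectors therefore kill $f$. So $f$ is a lowest weight vector and $Gx\cong G/P_\lambda$. This gives a closed embedding $E/P_\lambda\subset M$, along which $L_M+H$ restricts to $\mathcal L_\lambda+H$. The latter is therefore ample.

*Sufficiency.* Let $Q$ be ample on $Y$. Choose a rational $\varepsilon>0$ such that $\mathcal L_\lambda+H-2\varepsilon Q$ is ample on $E/P_\lambda$ for all dominant vertices $\lambda$. Put $H'=H-\varepsilon Q$. By Lemma 2.2 and (N), $\mathcal L_\mu+H'$ is ample on $E/P_\mu$ for every dominant $\mu\in\Delta\cap\Lambda$.

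Write $V(\mu)$ for the irreducible module of highest weight $\mu$. Decompose $V=\bigoplus_jV(\mu_j)$, with highest weight vectors $s_j$. By (W), $\mu_j\in\Delta$. By the Borel–Weil theorem, the direct image on $Y$ of $k(\mathcal L_{\mu_j}+H')$ is
$$\mathcal V_{j,k}=\big(E\times^GV(k\mu_j)\big)\otimes\mathcal O(kH').$$
Direct images of high powers of an ample bundle are globally generated. So all the $\mathcal V_{j,k}$ are globally generated for $k$ large and divisible.

The section $s_j^k$ generates a copy of $V(k\mu_j)$ in $H^0(F,kL)$. This copy contains $(hs_j)^k$ for all $h\in G$. Since the sections $hs_j$ span $V$, their $k$-th powers have no common zero. Hence the pull-back of $\bigoplus_j\mathcal V_{j,k}$ to $M$ surjects onto $k(L_M+H')$.

Thus $L_M+H'$ is nef. It is ample over $Y$, so $L_M+H$ is ample by (N). This proves (1).

Finally, $K_M=(K_F)_M+K_Y$. Indeed, the bundle with fibre $F_{\rm reg}$ over $Y_{\rm reg}$ has relative tangent bundle $E\times^GTF_{\rm reg}$, and its complement in $M$ has codimension at least two. So (2) follows from (1). ∎

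## 3. Proof of Theorem B

Let $\pi:X\to G/P$ be the projection. Identify $F$ with the fibre over the base point $o$. For $x\in F^T$ and $\alpha\in\Pi_P$, put $C_{\alpha,x}=\overline{U_\alpha x}\subset X$. The map $t\mapsto u_\alpha(t)o$ is injective, so $C_{\alpha,x}$ maps birationally onto $\overline{U_\alpha o}$.

**Lemma 3.1.** $\;L_X\cdot C_{\alpha,x}=\frac12\langle\lambda_x+\lambda_{x^\alpha},\alpha^\vee\rangle$.

*Proof.* Both sides are additive in $L$. A multiple of $L_X$ is a difference of very ample $G$-linearized bundles, so we may assume that $L_X$ is very ample. Then $x$ is a line $\mathbb Cv\subset H^0(X,L_X)^*$ of weight $-\lambda_x$.

Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of $\alpha$. The vector $v$ has $h$-weight $-a$, where $a=\langle\lambda_x,\alpha^\vee\rangle$. Let $d$ be the largest highest weight among the $\mathfrak{sl}_2$-isotypic components in which $v$ has a nonzero projection.

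The last nonzero vector among $v,fv,f^2v,\dots$ has $h$-weight $-d$, and it spans the line $x^\alpha$. Hence $\langle\lambda_{x^\alpha},\alpha^\vee\rangle=d$.

The last nonzero vector among $v,ev,e^2v,\dots$ is $e^qv$, with $q=(a+d)/2$. The vectors $v,\dots,e^qv$ are linearly independent. So the birational parametrization $t\mapsto[\sum_kt^ke^kv/k!]$ of $C_{\alpha,x}$ has degree $q$. ∎

The reduction to $B$-stable curves in the next lemma is due to Hirschowitz [Hi]; see also [Br].

**Lemma 3.2.** *Every effective $1$-cycle on $X$ is numerically equivalent to a sum of curves in $F$ and curves $C_{\alpha,x}$.*

*Proof.* Apply Borel's fixed point theorem to the closure of the $B$-orbit of the cycle in the Chow variety. This gives a numerically equivalent effective cycle that is $B$-stable. Its components are $B$-stable because $B$ is connected.

Let $C$ be such a component. If $\pi(C)$ is a point, that point is $o$, and $C\subset F$. Otherwise, by the Bruhat decomposition, $\pi(C)$ is a Schubert curve $\overline{U_{-\alpha}s_\alpha o}$ with $\alpha\in\Pi_P$.

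In that case $C\cap\pi^{-1}(s_\alpha o)$ is finite, nonempty and $T$-stable. So it contains a point $n_\alpha x$, where $x\in F^T$ and $n_\alpha\in G$ represents $s_\alpha$. Then $C=\overline{U_{-\alpha}n_\alpha x}=n_\alpha C_{\alpha,x}$. Since $G$ is connected, this curve is numerically equivalent to $C_{\alpha,x}$. ∎

*Proof of Theorem B.* Necessity in (1) follows from Lemma 3.1.

Conversely, assume the conditions in (1), and let $Q$ be ample on $G/P$. The numbers $L_X\cdot C_{\alpha,x}$ are positive and take finitely many values. The number $Q\cdot C_{\alpha,x}$ depends only on $\alpha$. By Lemma 3.2, $L_X-\varepsilon Q$ is nef for small $\varepsilon>0$. So $L_X$ is ample by (N).

Part (2) follows because $-K_X$ is induced by $-K_F$ with its linearization twisted by the character $\kappa$. ∎

## 4. Proof of Theorem C

We use the following known estimate. It is due to Blum and Jonsson [BJ] for $g=1$. For the weighted version see [RTZ, §6], [BLXZ] and [MW].

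**(S)** Let $X$ be a Fano $T$-manifold, $g$ a positive smooth weight and $\varepsilon>0$. There is $m_0$ such that $S_{g,m}(v)\le(1+\varepsilon)S_g(v)$ for all $m\ge m_0$ and all $T$-invariant divisorial valuations $v$.

Pushing forward to $Y$ gives the weight decomposition
$$H^0(M,-mK_M)=\bigoplus_{\lambda\in m\Delta\cap\Lambda}V_\lambda\otimes W_\lambda,$$
where $V_\lambda=H^0(F,-mK_F)_\lambda$ and $W_\lambda=H^0(Y,-mK_Y+\mathcal L_\lambda)$. Put
$$N_m=\sum_\lambda g(\lambda/m)\dim V_\lambda\dim W_\lambda .$$

**Lemma 4.1.** *Let $D$ be a prime divisor on a smooth projective birational model $Y'\to Y$. Uniformly for $\lambda\in m\Delta\cap\Lambda$,*
$$\dim W_\lambda=\frac{m^n}{n!}\big(p(\lambda/m)+o(1)\big),$$
$$\Sigma(W_\lambda;\operatorname{ord}_D)=\frac{m^{n+1}}{n!}\Big(\int_0^\infty\operatorname{vol}(H_{\lambda/m}-tD)\,dt+o(1)\Big).$$

*Proof.* We first show that if divisors $D_m$ on $Y'$ satisfy $[D_m]/m\to\theta$ in $N^1(Y')_{\mathbb R}$, then $n!\,h^0(D_m)/m^n\to\operatorname{vol}\theta$. For ample $\theta$ this follows from Kodaira vanishing and Riemann–Roch.

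In general, take $\mathbb Q$-divisors $\theta_\pm$ close to $\theta$, with $\theta_+-\theta$ and $\theta-\theta_-$ ample. Let $r$ clear their denominators, and put $m'=r\lfloor m/r\rfloor$. By the ample case, $m'\theta_+-D_m$ and $D_m-m'\theta_-$ have nonzero sections for large $m$. So
$$h^0(m'\theta_-)\le h^0(D_m)\le h^0(m'\theta_+).$$
The claim follows, because the volume is a limit and is continuous [La].

The claim also holds along subsequences. By compactness it is therefore uniform when $[D_m]/m$ stays bounded. This gives the first formula.

For the second, we have $\Sigma(W_\lambda;\operatorname{ord}_D)=\sum_{j\ge1}h^0(Y',mH_{\lambda/m}-jD)$. The terms with $j>Cm$ vanish, for a constant $C$ independent of $m$ and $\lambda$. The formula now follows from the uniform convergence of Riemann sums. ∎

### 4.1. The upper bound

The bundle $M$ is Zariski locally a product $U\times F$. A $T$-invariant divisorial valuation $u$ on $F$ therefore induces one, $\tilde u$, on $M$. So does a divisorial valuation $w$ on $Y$; call the induced valuation $\tilde w$. Log discrepancies are preserved in both cases.

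The valuation $\tilde u$ filters $V_\lambda\otimes W_\lambda$ through the first factor, and $\tilde w$ through the second. Hence
$$\Sigma(V_\lambda\otimes W_\lambda;\tilde u)=\dim W_\lambda\cdot\Sigma(V_\lambda;u),\qquad
\Sigma(V_\lambda\otimes W_\lambda;\tilde w)=\dim V_\lambda\cdot\Sigma(W_\lambda;w).$$
By Lemma 4.1,
$$S_g(\tilde u)=S_{gp}(u),\qquad S_g(\tilde w)=S_\nu(w).\tag{1}$$
This proves "$\le$" in Theorem C. Lemma 4.1 and (S) also give a sequence $\varepsilon_m\to0$, independent of $u$, such that
$$S_{g,m}(\tilde u)\le(1+\varepsilon_m)S_{gp}(u).\tag{2}$$

### 4.2. The lower bound

Let $v$ be a $T$-invariant divisorial valuation on $M$. Its restriction $w$ to $\mathbb C(Y)$ is divisorial or trivial [Zh1, Lemma 2.1].

**Proposition 4.2.**

(i) *For $0<c\le\delta_{gp}(F)$,*
$$c\,\big(S_g(v)-S_\nu(w)\big)\le A_M(v)-A_Y(w).$$

(ii) *If $w$ is trivial, there is a $T$-invariant divisorial valuation $u$ on $F$ with $A_F(u)=A_M(v)$ and $S_{gp}(u)\ge S_g(v)$. If $v$ is nontrivial on $\mathbb C(M)^T$, then $u$ can be chosen nontrivial on $\mathbb C(F)^T$.*

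The proof adapts Zhuang's argument for products [Zh1], applying it to each weight space separately.

*Proof.* We may assume that $v=\operatorname{ord}_Z$.

*Setup.* If $w$ is nontrivial, write $w=b\operatorname{ord}_D$, with $D$ a smooth prime divisor on a smooth projective model $Y'\to Y$. Choose an open set $U\subset Y'$ meeting $D$, on which $E$ and the pull-back of $K_Y$ are trivial and $D$ has an equation $z$.

If $w$ is trivial, take $Y'=D=Y$, $b=0$ and $z=1$, and let $U$ trivialize $E$ and $K_Y$. All orders of vanishing along $D$ are then read as $0$.

In both cases put $M'=M\times_YY'$, which contains $U\times F$. The centre of $v$ on $M'$ maps onto $D$. Since $K_{M'/M}$ is the pull-back of $K_{Y'/Y}$,
$$A_{M'}(v)-b=A_M(v)-A_Y(w).\tag{3}$$
We regard elements of $W_\lambda$ as functions on $U$. Elements of $V_\lambda\otimes W_\lambda$ are then regular maps $U\to V_\lambda$, and hence sections of $-mK_F$ on $U\times F$.

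*Step 1: an adapted basis.* Fix $m$ and $\lambda$, and write $V=V_\lambda$, $W=W_\lambda$. We construct a complete flag $W=W^1\supset W^2\supset\cdots$ inductively. Given $W^i\neq0$, let $a_i$ be the least order along $D$ of an element of $W^i$. Choose $y_i\in D\cap U$ such that the functional
$$t\mapsto(t/z^{a_i})(y_i)$$
is nonzero on $W^i$, and let $W^{i+1}$ be its kernel. Every $t\in W^i\setminus W^{i+1}$ has $w(t)=ba_i$. Hence $b\sum_ia_i\le\Sigma(W;w)$.

Any two filtrations of a finite-dimensional vector space have a common compatible basis. So $V\otimes W$ has a basis $(s_{ij})$, with $1\le i\le\dim W$ and $1\le j\le\dim V$, that has two properties:

* it is compatible with $v$;
* for each $i$, the $s_{ij}$ lie in $V\otimes W^i$ and give a basis of $V\otimes(W^i/W^{i+1})$.

The maps $\sigma_{ij}=s_{ij}/z^{a_i}:U\to V$ are regular, and
$$\Sigma(V\otimes W;v)=\sum_{i,j}v(s_{ij})\le\dim V\cdot\Sigma(W;w)+\sum_{i,j}v(\sigma_{ij}).\tag{4}$$
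For each $i$, the vectors $(\sigma_{ij}(y_i))_j$ form a basis of $V$, by the definition of $W^{i+1}$. Since $D$ is irreducible, $(\sigma_{ij}(y))_j$ is a basis of $V$ for every $i$ when $y\in D\cap U$ is general.

*Step 2: restriction to a fibre.* Carry out Step 1 for every $\lambda$, and define an effective divisor on $U\times F$ by
$$\Gamma_m=\frac1{mN_m}\sum_\lambda g(\lambda/m)\sum_{i,j}\operatorname{div}\sigma^\lambda_{ij}.$$
By (4),
$$S_{g,m}(v)\le S_{g,m}(\tilde w)+v(\Gamma_m).\tag{5}$$

For general $y\in D\cap U$, the restriction $\Gamma_{m,y}$ of $\Gamma_m$ to $\{y\}\times F$ is defined and $T$-invariant. It is built from $\dim W_\lambda$ bases of each $V_\lambda$. Using (2), we get for every $T$-invariant divisorial $u$ on $F$
$$u(\Gamma_{m,y})\le S_{g,m}(\tilde u)\le(1+\varepsilon_m)S_{gp}(u).\tag{6}$$

*Step 3: proof of (i).* It suffices to treat $c<\delta_{gp}(F)$. For large $m$, (6) gives $c\,u(\Gamma_{m,y})<A_F(u)$ for all such $u$. The pair $(F,c\Gamma_{m,y})$ has a $T$-equivariant log resolution, so it is klt.

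Cut $D$ down to $y$ by smooth hypersurfaces, and apply inversion of adjunction [KM, Theorem 5.50] repeatedly. It follows that $(U\times F,\operatorname{div}z+c\Gamma_m)$ is log canonical near $\{y\}\times F$. The centre of $v$ meets this fibre, so
$$b+c\,v(\Gamma_m)\le A_{M'}(v).$$
Combine this with (3) and (5), let $m\to\infty$, and use (1). This gives (i).

*Step 4: proof of (ii).* Realize $Z$ as a smooth divisor on a smooth $T$-equivariant proper birational model $\widetilde M\to U\times F$. Since $w$ is trivial, $Z$ dominates $U$. For general $y\in U$, the fibre $\widetilde M_y$ is a smooth birational model of $F$, and $Z_y$ is a nonempty smooth divisor on it. Let $u$ be the order along a component of $Z_y$. It is $T$-invariant.

For any fixed divisor $\Gamma$ on $\widetilde M$ and general $y$, we have $u(\Gamma|_{\widetilde M_y})=v(\Gamma)$. Choose $y$ very general, so that (6) holds for all $m$ and this equality holds for the relative canonical divisor and for every $\Gamma_m$. Then $A_F(u)=A_M(v)$, and (5) and (6) give $S_g(v)\le S_{gp}(u)$.

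If $f\in\mathbb C(M)^T$ is nonzero and $v(f)\neq0$, impose the equality for $\operatorname{div}f$ as well. Then $f$ restricts to an invariant function on $F$ on which $u$ is nonzero. ∎

*Proof of Theorem C.* Let $0<c\le\min\{\delta_{gp}(F),\delta(Y;\nu)\}$. Adding $cS_\nu(w)\le A_Y(w)$ to Proposition 4.2(i) gives $cS_g(v)\le A_M(v)$. Hence $\delta_g(M)\ge c$. Together with §4.1, this proves the theorem. ∎

## 5. Proof of Theorem D

We use two known results. Let $X$ be a Fano $T$-manifold, let $\mathbb T\supset T$ be a maximal torus of $\operatorname{Aut}X$, and put $\beta_g=A_X-S_g$.

**(YTD)** $X$ admits a $g$-soliton if and only if $\beta_g(v)\ge0$ for all $\mathbb T$-invariant divisorial $v$, with strict inequality whenever $v$ is nontrivial on $\mathbb C(X)^{\mathbb T}$. This is the valuative form of the weighted Yau–Tian–Donaldson theorem [HL, BLXZ]; see [Li, §1] for general $g$.

**(Tw)** Let $v$ be $\mathbb T$-invariant and divisorial or trivial, and let $\zeta$ be a cocharacter of $\mathbb T$. There is a unique invariant valuation $v_\zeta$ with $v_\zeta(f)=v(f)+\langle\chi,\zeta\rangle$ for all eigenfunctions $f$ of weight $\chi$. If $v$ is $\mathbb Z$-valued, then $v_\zeta$ is divisorial or trivial. Moreover
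$$\beta_g(v_\zeta)=\beta_g(v)+\operatorname{Fut}_g(\zeta),$$
where $\operatorname{Fut}_g$ is linear and independent of $v$ [HL].

*A maximal torus of $\operatorname{Aut}M$.* Choose $T_Y$-linearizations of the bundles $\mathcal L_\lambda$, for $\lambda$ in a basis of $\Lambda$. They lift the action of $T_Y$ to $E$, so $\mathbb T=T\times T_Y$ acts faithfully on $M$.

Let $\mathbb T'\supset\mathbb T$ be a torus in $\operatorname{Aut}M$. By Blanchard's lemma it acts on $Y$, with image $T_Y$. The identity component of the kernel acts faithfully on a general fibre, so its dimension is at most $\dim T$. Hence $\mathbb T'=\mathbb T$, and $\mathbb T$ is maximal.

*Necessity.* If $u$ is $T$-invariant and $w$ is $T_Y$-invariant, then $\tilde u$ and $\tilde w$ are $\mathbb T$-invariant. The fields $\mathbb C(F)^T$ and $\mathbb C(Y)^{T_Y}$ embed in $\mathbb C(M)^{\mathbb T}$. On the first, $\tilde u$ agrees with $u$; on the second, $\tilde w$ agrees with $w$. So (a) and (b) follow from (1) and (YTD).

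*Sufficiency.* By (a) and (YTD), $\delta_{gp}(F)\ge1$. Let $v=\operatorname{ord}_Z$ be $\mathbb T$-invariant, with restriction $w$ to $\mathbb C(Y)$. Proposition 4.2(i) and (b) give
$$\beta_g(v)\ge A_Y(w)-S_\nu(w)\ge0.\tag{7}$$
Applying this to the twists of the trivial valuation shows that the linear form $\operatorname{Fut}_g$ vanishes.

Suppose that $\beta_g(v)=0$ and that $v$ is nontrivial on $\mathbb C(M)^{\mathbb T}$. By (7) and (b), $w$ is trivial on $\mathbb C(Y)^{T_Y}$. So there is a cocharacter $\eta$ of $T_Y$ such that $w(f)=\langle\chi,\eta\rangle$ for every eigenfunction $f\in\mathbb C(Y)$ of weight $\chi$.

Replace $v$ by $v_{-\eta}$. This changes neither $\beta_g(v)$ nor the restriction of $v$ to $\mathbb C(M)^{\mathbb T}$, and it makes $w$ trivial. Proposition 4.2(ii) now gives a $T$-invariant divisorial valuation $u$ on $F$, nontrivial on $\mathbb C(F)^T$, with $A_F(u)\le S_{gp}(u)$. By (YTD), this contradicts (a).

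So $M$ satisfies the condition in (YTD), and it admits a $g$-soliton. ∎

## 6. Examples and consequences

**Example 6.1 (nonabelian structure group).** Let $F$ be the Mukai–Umemura threefold, with its $\mathrm{PGL}_2$-action. Its anticanonical bundle is very ample, and $H^0(F,-K_F)=S^{12}\mathbb C^2\oplus\mathbb C$. So $\Delta_F=[-6\alpha,6\alpha]$.

Any $\mathbb P^1$-bundle $Z\to Y$ over a projective manifold has an associated bundle with fibre $F$. By Theorem A, this bundle is Fano exactly when $-K_Y-6K_{Z/Y}$ is ample on $Z$.

For example, take $Y=\mathrm{Gr}(2,N)$ and $Z=\mathrm{Fl}(1,2;N)$, with $N\ge3$. In terms of the fundamental classes $h_1,h_2$, the class above is $12h_1+(N-6)h_2$. So the associated bundle is Fano if and only if $N\ge7$.

**Example 6.2 (reductivity is needed in Theorem A).** Extensions $0\to\mathcal O(-1)\to\mathcal V\to\mathcal O(1)\to0$ on $\mathbb P^1$ define principal bundles under the Borel subgroup of $\mathrm{GL}_2$. All of them have the same associated line bundles. For the nonsplit extension, $\mathbb P(\mathcal V)=\mathbb P^1\times\mathbb P^1$ is Fano. For the split extension, $\mathbb P(\mathcal V)=\mathbb F_2$ is not.

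**Example 6.3 (midpoints are needed in Theorem B).** Let $G=\mathrm{SL}_2$ and $P=B$, and identify $\Lambda$ with $\mathbb Z$, so that $\alpha=\kappa=2$. Let $F$ be the blow-up of $\mathbb P(S^2\mathbb C^2)$ at its $B$-fixed point. It is a toric Fano surface.

The four $T$-fixed points of $F$ have tangent weights $(-2,-4)$, $(2,-2)$, $(4,-2)$ and $(2,2)$. So $\lambda_x=-6,\,0,\,2,\,4$. Only the last point is fixed by $B$, so it equals $x^\alpha$ for every $x$.

The numbers in Theorem B(2) are $1,4,5,6$, so $G\times^BF$ is Fano. However, $\kappa+\Delta_F=[-4,6]$ does not lie in the positive chamber.

**Corollary 6.4.** *In the setting of §1.4, let $\bar\lambda$ be the barycentre of $\nu$.*

1. *Suppose $Y$ is Fano and $\mathcal L_\lambda\equiv\ell(\lambda)(-K_Y)$ for a linear form $\ell$; the latter is automatic if $b_2(Y)=1$. Then*
$$\delta_g(M)=\min\Big\{\delta_{gp}(F),\ \frac{\delta(Y)}{1+\ell(\bar\lambda)}\Big\}.$$
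*Moreover, $M$ admits a $g$-soliton if and only if $F$ admits a $gp$-soliton and $Y$ is Kähler–Einstein.*
2. *Suppose $F$ is toric with torus $T$, and let $\langle\lambda,n_i\rangle\ge-1$ be the facet inequalities of $\Delta$. Then, for any base,*
$$\delta_g(M)=\min\Big\{\delta(Y;\nu),\ \min_i\frac1{1+\langle\bar\lambda,n_i\rangle}\Big\}.$$
3. *If $Y$ is a flag manifold, then $R(M)=\min\{1,\delta_p(F)\}$ for any fibre $F$.*

*Proof.* (1) Here $H_\lambda\equiv(1+\ell(\lambda))(-K_Y)$. So $S_\nu$ is $1+\ell(\bar\lambda)$ times the usual $S$-invariant of $Y$, and the formula follows from Theorem C. A $gp$-soliton on $F$ forces $\bar\lambda=0$, because the weighted Futaki invariant vanishes [Li, §1.2]. By (YTD), condition (b) of Theorem D then says that $Y$ is Kähler–Einstein.

(2) The invariant valuations on $F$ are toric, and $A_F$ and $S_{gp}$ are linear on each cone of the fan. So $\delta_{gp}(F)$ is computed by a toric prime divisor. The section of $-mK_F$ of weight $\lambda$ vanishes to order $m+\langle\lambda,n_i\rangle$ along the $i$-th such divisor. That divisor therefore has $A_F=1$ and $S_{gp}=1+\langle\bar\lambda,n_i\rangle$. Now apply Theorem C.

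(3) Theorem C gives "$\le$", and equality is clear if $\delta(M)\ge1$. If $\delta(M)<1$, then $\delta(M)$ is the infimum of $A_M/S_1$ over the divisorial valuations invariant under $\operatorname{Aut}M$ [Zh2]. A simply connected semisimple group acts transitively on $Y$, and this action lifts to $E$ and to $M$. So these valuations are trivial on $\mathbb C(Y)$. Proposition 4.2(i) gives $\delta(M)\ge\delta_p(F)$. ∎

For $F=\mathbb P^1$ and $g=1$, parts (1) and (2) give the formula of Zhang and Zhou [ZZ] for Fano $\mathbb P^1$-bundles. Parts (2) and (3) cover the case treated by Yao [Ya]. For trivial $E$ and $g=1$, Theorem C is Zhuang's product formula [Zh1] for Fano manifolds.
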